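\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sz}[1]{\lfloor #1\rfloor}
\newcommand{\SO}{\mathtt S}
\newcommand{\MS}{\mathtt M}
\newcommand{\GE}{\mathtt G}
\newcommand{\ta}{\mathtt a}
\newcommand{\tF}{\mathtt F}
\newcommand{\td}{\mathtt d}
\newcommand{\tk}{\mathtt k}
\newcommand{\tK}{\mathtt K}
\newcommand{\tT}{\mathtt T}
\newcommand{\PK}{\Pi_{\mathcal K}}

\begin{document}

\title[A short proof of exponential stability for the 1d NLS]
{A short proof of the exponential stability estimates for the 1d NLS}
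\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biasco, Massetti and Procesi proved exponential and sub-exponential
stability times for the nonlinear Schr\"odinger equation on the circle
with a Diophantine convolution potential. We obtain their Sobolev and
Gevrey stability theorems from a single estimate on one approximate first
integral. The integral is given by a linear recursion, and all its small
divisors are controlled by a quantity which never decreases along the
recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note concerns the small solutions of
\begin{equation}\label{NLS}
\im u_t+u_{xx}-V\ast u+f(x,|u|^2)u=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
We identify $u=\sum_j u_je^{\im jx}$ with its Fourier coefficients,
normalize $|u|_{L^2}^2=\sum_j|u_j|^2$, and write
\[
\jap j:=\max\{|j|,1\},\qquad \sz j:=\max\{|j|,2\},\qquad
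|u|_v^2:=\sum_{j\in\Z}v_j^2|u_j|^2
\]
for a positive weight $v=(v_j)_{j\in\Z}$. The integer part is denoted by
$[\,\cdot\,]$. The operator $V\ast$ multiplies $u_j$ by a real number $V_j$,
so the linear frequencies are $\omega_j=j^2+V_j$. The function $f\not\equiv0$
is real valued and, for some $\ta,R>0$,
\begin{equation}\label{analytic}
f(x,y)=\sum_{d\ge1}\sum_{k\in\Z}f^{(d)}_ke^{\im kx}y^d,\qquad
|f|_{\ta,R}:=\sum_{d\ge1}R^d
\Big(\sum_{k\in\Z}|f^{(d)}_k|^2e^{2\ta|k|}\Big)^{1/2}<\infty .
\end{equation}
If $f$ does not depend on $x$, this norm is written $|f|_R$. Solutions are
meant in Duhamel's sense, as continuous curves in the Wiener algebra
$\ell^1$, which contains all the spaces used below. The question is how long
a solution of initial size $\delta\ll1$ keeps a size comparable with $\delta$.

Near an elliptic equilibrium in finite dimension there are two classical
answers. One puts the Hamiltonian in Birkhoff normal form. The other, due to
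Whittaker, Cherry and Contopoulos, solves directly for formal first
integrals. The second method is linear, but one has to know that no resonant
term obstructs the recursion. See \cite{DGGS75,GG78} for this consistency
problem and \cite{Gio88} for exponential estimates.

For PDEs most results follow the first method. Polynomial times go back to
Bourgain \cite{Bou96} and to Bambusi and Gr\'ebert \cite{BG06}, and longer
times for analytic data to Bambusi \cite{Bam99} and to Faou and Gr\'ebert
\cite{FG13}. Biasco, Massetti and Procesi \cite{BMP18,BMP20} reached
exponential times in Sobolev spaces by letting the regularity grow as
$\delta\to0$; see also \cite{FM23} for the beam equation. Lighter normal form
schemes, based on suprema of coefficients, were later used by Bernier and
Gr\'ebert \cite{BeG22}, Liu and Xiang \cite{LX24}, and Yu and Li \cite{YL26}.
They give sub-exponential times in various settings, and they still rest on
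estimates for Poisson brackets and for an iteration of Lie transforms.

The work closest to ours in method is that of Faou and Gr\'ebert \cite{FG10}.
They apply the second method to the Sobolev norm itself and obtain
polynomial times for reversible PDEs, where the obstructions vanish by
symmetry. We use the same recursion.

\subsection{The stability results}
Throughout, $\gamma>0$ and $q\ge0$ are fixed, $\kappa:=2+q$, and the
frequencies satisfy Bourgain's condition \cite{Bou05} in the form used in
\cite{BMP18}:
\begin{equation}\label{dioph}
\sup_{j}|\omega_j-j^2|\jap j^q<\frac12,\qquad
|\omega\cdot\ell|>\gamma\prod_{j\in\Z}\frac1{1+\ell_j^2\jap j^{\kappa}}
\end{equation}
for every finitely supported $\ell\in\Z^\Z\setminus\{0\}$. Testing on the
mode $j=0$ shows that $\gamma<1$.

\medskip\noindent{\bf Sobolev initial data.}
As in \cite{BMP18} there are two cases, the usual Sobolev norm $(\SO)$ and a
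modified one $(\MS)$. The constants are listed in Appendix \ref{app:const}.
They depend only on $\gamma,q,\ta,R,|f|_{\ta,R}$ in the case $\SO$, and on
$\gamma,q,R,|f|_R$ in the case $\MS$.

\begin{thm}[Sobolev stability]\label{thm:sob}
Assume \eqref{analytic} and \eqref{dioph}.

\noindent$(\SO)$ Let $p>1$ with $(p-1)/\tau_\SO\in\N$, and suppose that
\begin{equation}\label{smallS}
|u(0)|_{L^2}+|\partial_x^pu(0)|_{L^2}\le\delta\le
\min\Big\{\delta_\SO(\tk_\SO p)^{-3p},\frac{\sqrt R}{20}\Big\}.
\end{equation}
Then the solution of \eqref{NLS} exists, and
$|u(t)|_{L^2}+|\partial_x^pu(t)|_{L^2}\le4\delta$, for
\begin{equation}\label{timeS}
|t|\le\frac{\tT_\SO}{\delta^2}(\tK_\SO p)^{-5p}
\Big(\frac{\delta_\SO}{\delta}\Big)^{\frac{2(p-1)}{\tau_\SO}} .
\end{equation}

\noindent$(\MS)$ Let $f$ be independent of $x$, let $p>1$ with
$(p-1)/\tau_\MS\in\N$, and suppose that
\begin{equation}\label{smallM}
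2^p|u(0)|_{L^2}+|\partial_x^pu(0)|_{L^2}\le\delta\le
\min\Big\{\frac{2\sqrt{\tau_\MS}\,\delta_\MS}{\sqrt p},
\frac{\sqrt R}{4\sqrt{10}}\Big\}.
\end{equation}
Then the solution exists, and
$2^p|u(t)|_{L^2}+|\partial_x^pu(t)|_{L^2}\le4\delta$, for
\begin{equation}\label{timeM}
|t|\le\frac{\tT_\MS}{\delta^2}
\Big(\frac{4\tau_\MS\delta_\MS^2}{(p-1)\delta^2}\Big)^{\frac{p-1}{\tau_\MS}} .
\end{equation}
\end{thm}

Choosing $p$ as a function of $\delta$ gives the exponential type times.

\begin{thm}[Sobolev stability: optimization]\label{thm:opt}
Assume \eqref{analytic} and \eqref{dioph}.

\noindent$(\SO)$ Let $0<\delta\le\bar\delta_\SO$, $y:=\ln(\delta_\SO/\delta)$
and $p:=1+\tau_\SO\big[\frac{y}{6\tau_\SO\ln y}\big]$. If
$|u(0)|_{L^2}+|\partial_x^pu(0)|_{L^2}\le\delta$, then the solution exists,
and this norm is at most $4\delta$, for
\[
|t|\le\frac{\tT_\SO}{\delta^2}\exp\Big(\frac{y^2}{4\tau_\SO\ln y}\Big).
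\]

\noindent$(\MS)$ Let $f$ be independent of $x$, $0<\delta\le\bar\delta_\MS$ and
$p\ge1+\tau_\MS[\delta_\MS^2/\delta^2]$. If
$2^p|u(0)|_{L^2}+|\partial_x^pu(0)|_{L^2}\le\delta$, then the solution exists,
and this norm is at most $4\delta$, for
\[
|t|\le\frac{\tT_\MS}{\delta^2}\,e^{(\delta_\MS/\delta)^2}.
\]
\end{thm}

\begin{rmk}
1. These are Theorems 1.1 and 1.2 of \cite{BMP18}, with the same
$\tau_\SO,\tau_\MS$ and the same exponents. In the case $\MS$ the numerical
constants of \cite{BMP18} can be kept. In the case $\SO$ our
$\delta_\SO,\tk_\SO,\tK_\SO,\tT_\SO,\bar\delta_\SO$ depend on the same data as
theirs, but have different values.

2. In the case $\SO$ the proof gives the stability time \eqref{betterS} on
the larger range $\delta\le\delta_\SO(\tk_\SO p)^{-p/2}$. The order $p^{-p/2}$
is the one at which the remark after \cite[Theorem 1.1]{BMP18} finds a fast
drift in a model Hamiltonian.
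\end{rmk}

\noindent{\bf Analytic and Gevrey initial data.}
Here the regularity does not depend on $\delta$. Let $|\cdot|_{p,s,a}$ be the
norm with weight $\jap j^pe^{a|j|+s\jap j^\theta}$.

\begin{thm}[Gevrey stability]\label{thm:gev}
Assume \eqref{analytic} and \eqref{dioph}, and fix $0<\theta<1$, $s>0$,
$0\le a<\ta$ and $p>1/2$. There are $c_\GE,\bar\delta_\GE>0$, depending only
on these numbers and on $\gamma,q,\ta,R,|f|_{\ta,R}$, with the following
property. If $|u(0)|_{p,s,a}\le\delta\le\bar\delta_\GE$, then the solution
exists, and $|u(t)|_{p,s,a}\le2\delta$, for
\[
|t|\le\exp\Big(c_\GE\frac{\ln^2(1/\delta)}{\ln\ln(1/\delta)}\Big).
\]
\end{thm}

\begin{rmk}
For small $\delta$ this exceeds the time
$\tT_\GE\delta^{-2}\exp\big((\ln\frac{\delta_\GE}\delta)^{1+\theta/4}\big)$ of
\cite[Theorem 1.3]{BMP18}, whatever the constants $\tT_\GE,\delta_\GE$. The
longer scale is not new. It was suggested by Bourgain \cite{Bou04}, and it
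is reached in \cite{BeG22,BCGW23,YL26} under other assumptions.
\end{rmk}

\subsection{The abstract estimate}
All three theorems are special cases of the following one, in which
$C:=e^{30\kappa}$.

\begin{thm}[Abstract stability]\label{thm:abs}
Assume \eqref{dioph}. Let $N\ge1$ be an integer and $p\ge1+6\kappa N$. Let
$g:[0,\infty)\to[1,\infty)$ be nondecreasing with $g(x+y)\le g(x)g(y)$, and set
\[
w_j:=g(|j|)\sz j^p,\qquad
\tF:=\sum_{d\ge1}\sum_{k\in\Z}R^dg(|k|)(1+|k|)^p|f^{(d)}_k| .
\]
Let $v$ be a weight with $v_j\le w_j\le Av_j$ for all $j$. Suppose that
$|u(0)|_v\le\delta$ and
\begin{equation}\label{small}
11A\delta\le\sqrt R,\qquad CN\eta\le\gamma,\qquad\text{where}\quad
\eta:=A^4\tF\delta^2/R .
\end{equation}
Then the solution of \eqref{NLS} exists, and $|u(t)|_v\le2\delta$, for
\begin{equation}\label{time}
|t|\le T:=\frac1\eta\Big(\frac{\gamma}{CN\eta}\Big)^N .
\end{equation}
\end{thm}

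\subsection{About the proof}
We add to $|u|_v^2$ the first $N$ corrections of the classical recursion.
Every term so produced comes from some $u_j\bar u_j$ by repeatedly replacing
a factor with a monomial of the nonlinearity (Section \ref{sec:setting}).
This bookkeeping is that of the ordered bi-trees of Oh and Wang \cite{OW17},
which follow \cite{GKO11}.

We count the Fourier coefficients of $f$ among the factors, with frequency
zero, so that momentum is conserved even when $f$ depends on $x$. To a term
we attach the product $\mu$ of the sizes of its factors, the two largest
omitted. The main observation is that \emph{$\mu$ never decreases along the
recursion} (Section \ref{sec:mono}). Each small divisor is at least a
constant times $\mu^{-5\kappa}$ (Section \ref{sec:div}), so all the divisors
of a term are paid for at once by the weights of its final factors. One
application of Young's inequality then sums the terms (Section
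\ref{sec:abs}). The cases $\SO$ and $\GE$ need no estimates of their own:
they follow by passing to an equivalent weight (Sections \ref{sec:sob} and
\ref{sec:rest}).

The weight $\sz j$ and its submultiplicativity are taken from \cite{BMP18}.
Bounding the two largest modes of a small divisor by the others is the usual
argument of \cite{Bou05,BG06,BMP18}, and summing bounded coefficients by
Young's inequality is done in \cite{BeG22,LX24}. Everything we need is proved
below. The Birkhoff normal form theorem \cite[Theorem 1.4]{BMP18}, which is
the tool of that paper, is neither used nor reproved. A normal form appears
only in Lemma \ref{lem:consistent}, as a formal identity in finite dimension
with no estimates.

\section{Functional setting and symplectic structure}\label{sec:setting}

\subsection{The truncated system}
Until the end of Section \ref{sec:abs} we keep only the modes $|j|\le\Lambda$
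and the degrees $d\le\Lambda$. All Hamiltonians are then polynomials in
finitely many variables. No constant will depend on $\Lambda$, and the
truncation is removed in Appendix \ref{app:limit}. Set
\[
D_\omega:=\sum_j\omega_j|u_j|^2,\qquad
P:=-\sum_d\frac1{d+1}\int_\T f^{(d)}(x)|u|^{2d+2}\frac{dx}{2\pi},
\]
where $f^{(d)}(x)=\sum_kf^{(d)}_ke^{\im kx}$, and
\[
\{Q,S\}:=-\im\sum_j\big(\partial_{u_j}Q\,\partial_{\bar u_j}S
-\partial_{\bar u_j}Q\,\partial_{u_j}S\big).
\]
Along the truncated flow of \eqref{NLS} one has $\dot Q=\{Q,D_\omega+P\}$.

\subsection{Words and histories}
A \emph{letter} is one of the following symbols.
\[
\begin{array}{c|ccc}
\text{letter } z&\text{momentum } k(z)&\text{sign }\sigma(z)&\text{size }\sz z\\
\hline
u_j&j&+1&\sz j\\
\bar u_j&-j&-1&\sz j\\
f^{(d)}_k&k&0&1+|k|
\end{array}
\]
The letters $u_j,\bar u_j$ are called \emph{dynamical}. A \emph{word} $W$ is a
finite sequence of letters with total momentum zero and at least two
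dynamical letters. We also write $W$ for the product of its letters, which
is a multiple of a monomial $u^\alpha\bar u^\beta$. We set
$\Omega(W):=\omega\cdot(\alpha-\beta)$, and we call the word or the monomial
\emph{resonant} if $\alpha=\beta$.

A \emph{splitting} $W\to W'$ replaces one dynamical letter by a block
\emph{with the same total momentum}, according to
\[
u_j\to f^{(d)}_k\,u_{j_1}\bar u_{j_2}\cdots u_{j_{2d+1}}
\qquad\text{or}\qquad
\bar u_j\to f^{(d)}_k\,\bar u_{j_1}u_{j_2}\cdots\bar u_{j_{2d+1}} .
\]
The position of the replaced letter is part of the data. By the Leibniz rule,
\begin{equation}\label{leibniz}
\{W,D_\omega\}=-\im\,\Omega(W)W,\qquad \{W,P\}=\sum_{W\to W'}\pm\im\,W' ,
\end{equation}
where $\pm$ is the sign of the replaced letter.

\begin{defn}
A \emph{history} of length $r$ with root $j$ is a chain of splittings
\[
u_j\bar u_j=W_0\to W_1\to\dots\to W_r .
\]
Its \emph{shape} is the list of the positions and of the degrees
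$d_1,\dots,d_r$ of the splittings.
\end{defn}

A history is determined by its shape and its last word. Indeed the
splittings can be undone one at a time, since a block determines the letter
that it replaced.

\section{Monotonicity properties}\label{sec:mono}

A letter either has size at least $2$, or has size $1$ and momentum $0$.
Since $x+y\le xy$ for $x,y\ge2$, every list $Z$ of letters satisfies
\begin{equation}\label{sumprod}
\sum_{z\in Z}|k(z)|\le\prod_{z\in Z}\sz z .
\end{equation}
Likewise, if $Z$ contains a dynamical letter and has total momentum $\pm j$,
then
\begin{equation}\label{submult}
\sz j\le\sum_{z\in Z,\ \sz z\ge2}\sz z\le\prod_{z\in Z}\sz z .
\end{equation}

\begin{defn}
For a word $W$, let $\mu(W)$ be the product of the sizes of its letters, the
two largest omitted. Equivalently, it is the least product that can be
obtained by omitting two letters.
\end{defn}

If $W$ has $n$ letters of size at least $2$, then
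\begin{equation}\label{count}
\mu(W)\ge2^{n-2}.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
If $W\to W'$, then $\mu(W)\le\mu(W')$.
\end{lemma}

\begin{proof}
Let $z$ be the replaced letter, and consider the two letters omitted in
$\mu(W')$. If neither lies in the new block, omit the same two from $W$ and
apply \eqref{submult} to the block. Otherwise at most one of them lies
outside the block. Omit from $W$ the letter $z$ and that letter, or any
second letter if there is none. Every remaining letter of $W$ is then a
remaining letter of $W'$.
\end{proof}

With $N,p,g,w$ as in Theorem \ref{thm:abs}, give a letter the weight
$w(z):=g(|k(z)|)\sz z^p$. Thus $w(u_j)=w(\bar u_j)=w_j$.

\begin{lemma}[Weight of the root]\label{lem:weight}
Let $W$ be the last word of a history with root $j$, and $\mu=\mu(W)$. Then
for $0\le m\le N$
\[
w_j^2\,\mu^{5\kappa m}\le13^{1+6\kappa m}\,\mu^{-5/6}\prod_{z\in W}w(z).
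\]
\end{lemma}

\begin{proof}
Write $W=Z_1Z_2$, where $Z_1$ descends from $u_j$ and $Z_2$ from $\bar u_j$.
These lists have total momenta $j$ and $-j$, so
$g(|j|)^2\le\prod_{z\in W}g(|k(z)|)$. Put $\Pi:=\prod_{z\in W}\sz z$. By
\eqref{submult}, $\sz j^2\le\Pi$.

Let $Z_i$ have $n_i$ letters of size at least $2$ and largest size $s_i$, and
let $n=n_1+n_2$. The first inequality in \eqref{submult} gives
$\sz j\le n_is_i$. Moreover $s_1s_2\le\Pi/\mu$. Hence
\[
\sz j^2\le\frac{n^2}4\,\frac\Pi\mu\le13\,\Pi\,\mu^{-5/6},
\]
by \eqref{count} and because $n^2/4\le13\cdot2^{(n-2)/6}$ for all $n\ge0$
(the ratio is largest at $n=12/\ln2$). Use this bound for $1+6\kappa m$ of
the $p$ powers of $\sz j^2$, and $\sz j^2\le\Pi$ for the others. This gives
$\sz j^{2p}\le\Pi^p(13\mu^{-5/6})^{1+6\kappa m}$, as required.
\end{proof}

\section{Small divisors and homological equation}\label{sec:div}

\begin{lemma}[Small divisors]\label{lem:div}
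If the word $W$ is non-resonant and has at least three dynamical letters, then
\[
|\Omega(W)|^{-1}\le28\cdot4^\kappa\,\gamma^{-1}\mu(W)^{5\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(W)\ge2$ and $\Omega(W)=\omega\cdot\ell$. Since $\gamma<1$, we
may assume $|\Omega(W)|\le1$. If $\ell_j\ne0$, then
$\ell_j^2\le4^{|\ell_j|-1}$, and therefore
\[
1+\ell_j^2\jap j^\kappa\le(1+\jap j^{-2})\,\ell_j^2\jap j^\kappa
\le(1+\jap j^{-2})\sz j^{\kappa|\ell_j|}.
\]
As $\prod_{j\in\Z}(1+\jap j^{-2})=2(\sinh\pi/\pi)^2<28$, by \eqref{dioph} it
is enough to show that
\begin{equation}\label{goal}
\prod_j\sz j^{|\ell_j|}\le4\mu^5 .
\end{equation}

Let $x,y$ be the two letters omitted in $\mu$. The other letters contribute
at most $\mu$ to \eqref{goal}. If $x,y$ are a pair $u_j,\bar u_j$, they cancel
in $\ell$ and we are done. Otherwise we show that each dynamical letter among
$x,y$ has size at most $2\mu^2$, which gives \eqref{goal}.

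By \eqref{count}, $W$ has at most $2+\log_2\mu\le2\mu$ dynamical letters, so
$\Omega(W)$ differs from $\sum_z\sigma(z)k(z)^2$ by at most $\mu$. Since the
total momentum is zero, \eqref{sumprod} applied to the other letters yields
\[
|k(x)+k(y)|\le\mu,\qquad
|\sigma(x)k(x)^2+\sigma(y)k(y)^2|\le\mu^2+\mu+1\le2\mu^2 .
\]
If $\sigma(x)\sigma(y)\ge0$, the second inequality proves the claim. If
$\sigma(x)\sigma(y)=-1$, then $k(x)+k(y)$ is a nonzero integer, because $x,y$
do not cancel. Thus $|k(x)-k(y)|\le|k(x)^2-k(y)^2|\le2\mu^2$, and with the
first inequality we get $|k(x)|,|k(y)|\le2\mu^2$.
\end{proof}

\subsection{The homological equation}
Let $\PK Q$ be the resonant part of a polynomial $Q$. Let $\mathcal LQ$ be
obtained from $Q$ by deleting the resonant monomials and dividing each other
monomial by its $\im\Omega$, which is nonzero by \eqref{dioph}. Then
\begin{equation}\label{homol}
\{\mathcal LQ,D_\omega\}=\PK Q-Q .
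\end{equation}
Define
\[
E_0:=|u|_v^2,\qquad G_r:=\{E_{r-1},P\},\qquad E_r:=\mathcal LG_r\qquad(r\ge1).
\]
The next lemma is the classical consistency of this recursion, see
\cite{DGGS75,GG78}.

\begin{lemma}\label{lem:consistent}
For all $r\ge1$ one has $\PK G_r=0$. Consequently
\begin{equation}\label{almost}
\{E_0+\dots+E_N,\,D_\omega+P\}=G_{N+1}.
\end{equation}
\end{lemma}

\begin{proof}
We use formal power series in a parameter $\lambda$, with polynomial
coefficients. Assume $\PK G_m=0$ for $1\le m<r$, and put
$E:=\sum_{m<r}\lambda^mE_m$. By \eqref{homol},
\begin{equation}\label{telescope}
\{E,D_\omega+\lambda P\}=\lambda^rG_r .
\end{equation}
For a polynomial $S$ and $m\ge1$, the operator
$\exp(\lambda^m\{\,\cdot\,,S\})$ preserves Poisson brackets and is the identity
modulo $\lambda^m$. On a series $D_\omega+O(\lambda)$ it changes the
coefficient $Q$ of $\lambda^m$ into $Q+\{D_\omega,S\}$, which is $\PK Q$ if
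$S=-\mathcal LQ$. Composing these operators for $m=1,\dots,r$, we get a
bracket preserving operator $\Phi=\mathrm{id}+O(\lambda)$ with
$\Phi(D_\omega+\lambda P)=Z+O(\lambda^{r+1})$, where $Z$ depends only on
$\lambda$ and on the actions $I_j=|u_j|^2$. Applying $\Phi$ to
\eqref{telescope} gives
\[
\{\Phi E,Z\}=\lambda^rG_r+O(\lambda^{r+1}).
\]
The left hand side has no resonant monomials, because
$\{u^\alpha\bar u^\beta,Z\}=-\im\big((\alpha-\beta)\cdot\partial_IZ\big)
u^\alpha\bar u^\beta$. Hence $\PK G_r=0$, which completes the induction.
Finally, \eqref{almost} is \eqref{telescope} with $r=N+1$ and $\lambda=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:abs}}\label{sec:abs}

Put $K:=28(4\cdot13^6)^\kappa$ and $\varepsilon:=240K\eta/\gamma$.

\begin{lemma}\label{lem:sum}
Assume \eqref{small}. If $|u|_v\le2\delta$, then for $1\le r\le N$
\[
|E_r(u)|\le2080\,\delta^2\,r!\,\varepsilon^r,\qquad
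|G_{N+1}(u)|\le2080\,\delta^2\,(N+1)!\;240\eta\,\varepsilon^N .
\]
\end{lemma}

\begin{proof}
For $m\le r\le N+1$ with $r\ge1$ and $m\le N$, set
\[
\Sigma_{r,m}:=\sum\frac{v_j^2\,|W_r(u)|}{|\Omega(W_1)\cdots\Omega(W_m)|},
\]
the sum running over the histories of length $r$, with any root $j$, in which
$W_1,\dots,W_m$ are non-resonant. By \eqref{leibniz} and the linearity of
$\mathcal L$, we have $|E_r|\le\Sigma_{r,r}$ and $|G_{N+1}|\le\Sigma_{N+1,N}$.

\emph{One history.} By Lemmas \ref{lem:div} and \ref{lem:mono}, each of the $m$
inverse divisors is at most $28\cdot4^\kappa\gamma^{-1}\mu(W_r)^{5\kappa}$.
Since $v_j\le w_j$, Lemma \ref{lem:weight} bounds the term by
\begin{equation}\label{term}
13\,(K/\gamma)^m\,\mu(W_r)^{-5/6}\prod_{z\in W_r}w(z)|z| ,
\end{equation}
where $|z|$ is the modulus of the value of the letter $z$.

\emph{One shape.} Fix a shape and let $\td:=d_1+\dots+d_r$. The word $W_r$ has
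$2\td+2$ dynamical letters and $r\le\td$ others. The shape fixes the kind of
letter ($u$, $\bar u$ or $f^{(d)}$) at each position $l$, so the history is
determined by the momenta $k_l$ of the letters of $W_r$, which add up to zero.
If $z$ is the letter with momentum $k$ at position $l$, put
$a_l(k):=w(z)|z|$ and $\tilde a_l(k):=\sz z^{-5/6}a_l(k)$. Summing over the
possible positions $l<l'$ of the two largest letters and using Young's
inequality, we get
\[
\sum_{W_r}\mu(W_r)^{-5/6}\prod_{z\in W_r}w(z)|z|
\le\sum_{l<l'}|a_l|_{\ell^2}|a_{l'}|_{\ell^2}
\prod_{i\ne l,l'}|\tilde a_i|_{\ell^1}.
\]
At a dynamical position, $|a_l|_{\ell^2}$ and $|\tilde a_l|_{\ell^1}$ are at
most $2|u|_w\le4A\delta$, by Cauchy--Schwarz and
\[
\sum_{j\in\Z}\sz j^{-5/3}\le3\cdot2^{-5/3}+2\int_1^\infty x^{-5/3}dx<4 .
\]
At the position of an $f^{(d)}$, both are at most
$\tF_d:=\sum_kg(|k|)(1+|k|)^p|f^{(d)}_k|$. The number of pairs $l<l'$ is at
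most $\binom{3\td+2}2\le10\td^2\le10e^\td$.

\emph{All shapes.} Before each splitting there are at most $2\td$ dynamical
letters. Hence there are at most $(2\td)^r\le2^rr!\,e^\td$ shapes with given
$d_1,\dots,d_r$. Combining these bounds with \eqref{term},
\begin{align*}
\Sigma_{r,m}&\le130\,(K/\gamma)^m\,2^rr!\sum_{d_1,\dots,d_r}
e^{2\td}(4A\delta)^{2\td+2}\,\tF_{d_1}\cdots\tF_{d_r}\\
&=2080\,A^2\delta^2\,r!\,(K/\gamma)^m
\Big(2\sum_{d\ge1}\tF_d\,(16e^2A^2\delta^2)^d\Big)^r .
\end{align*}
By \eqref{small}, $16e^2A^2\delta^2\le120A^2\delta^2\le R$. The last sum is
therefore at most $120A^2\delta^2\tF/R=120\eta/A^2$. As $A\ge1$ and $r\ge1$,
we obtain $\Sigma_{r,m}\le2080\,\delta^2r!\,(K/\gamma)^m(240\eta)^r$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:abs}]
We have $C\ge240\cdot10^6K$ (see Appendix \ref{app:const}), so
\[
N\varepsilon\le10^{-6}\,CN\eta/\gamma\le10^{-6}.
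\]
Since $r!\le N^r$ for $r\le N$ and $(N+1)!\le2N^N$, Lemma \ref{lem:sum} shows
that on the ball $|u|_v\le2\delta$
\[
\sum_{r=1}^N|E_r|\le2080\,\delta^2\sum_{r\ge1}10^{-6r}\le\frac{\delta^2}2,
\qquad
|G_{N+1}|\le10^6\delta^2\eta\,(N\varepsilon)^N\le\frac{\delta^2}T .
\]
Consider the truncated solution whose initial value is the projection of
$u(0)$. As long as $|t|\le T$ and the solution has stayed in this ball,
\eqref{almost} gives
\[
|u(t)|_v^2\le|u(0)|_v^2+2\cdot\frac{\delta^2}2+|t|\,\frac{\delta^2}T\le3\delta^2 .
\]
By continuity it stays in the ball for all $|t|\le T$. The limit
$\Lambda\to\infty$ is routine and is taken in Appendix \ref{app:limit}.
\end{proof}

\section{Proof of Theorem \ref{thm:sob}}\label{sec:sob}

Take $g=1$, so that $w_j=\sz j^p$. Let $v_j=\jap j^p$ in the case $\SO$ and
$v_j=\sz j^p$ in the case $\MS$. In both cases the norm in the statement lies
between $|u|_v$ and $2|u|_v$. It is therefore enough to prove
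$|u(t)|_v\le2\delta$ when $|u(0)|_v\le\delta$.

\medskip\noindent$\SO$) Here $A=2^p$. With $b:=\min\{\ta,1\}$ we have
$(1+|k|)^p\le(2p/b)^pe^{b|k|/2}$ and $\sum_ke^{-b|k|}\le3/b\le4/b^2$. By
Cauchy--Schwarz,
\[
\tF\le(2p/b)^p\,\frac2b\,|f|_{\ta,R}.
\]
Put $B:=(\tk_\SO p)^p=(64p/b)^p$ and $X:=\delta_\SO^2/\delta^2$. Let $N\ge1$ be
any integer with $p\ge1+6\kappa N$. Since $N\le2^p$, the definition of
$\delta_\SO$ gives
\begin{equation}\label{etaS}
\eta\le CN\eta/\gamma\le B/X .
\end{equation}
If $X\ge B$, then also $11A\delta\le11\delta_\SO\le\sqrt R$, and \eqref{small}
holds. By Theorem \ref{thm:abs} and \eqref{etaS}, the solution is stable for
\begin{equation}\label{betterS}
|t|\le(X/B)^{N+1},\qquad\text{whenever}\quad
\delta\le\delta_\SO(\tk_\SO p)^{-p/2}.
\end{equation}

Now let $p=1+\tau_\SO M$ with an integer $M\ge1$, and choose $N:=[6M/5]\ge M$.
This is allowed, because $6\kappa N\le\frac{36}5\kappa M\le\tau_\SO M$. By
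\eqref{smallS} we have $X\ge B^6$. As $5N\ge6M-4$,
\[
(X/B)^{N+1}\ge X^{M+1}B^{6(N-M)-N-1}\ge X^{M+1}B^{-5}.
\]
The right hand side is the time in \eqref{timeS}.

\medskip\noindent$\MS$) Here $A=1$, $\tF=|f|_R$, and $\tau_\MS\ge6\kappa$. Let
$N\ge1$ be an integer and suppose that
\begin{equation}\label{hypM}
p\ge1+\tau_\MS N,\qquad
\delta\le\min\Big\{\frac{2\delta_\MS}{\sqrt N},\frac{\sqrt R}{4\sqrt{10}}\Big\}.
\end{equation}
Then $11\delta\le\sqrt R$ and $\gamma/(CN\eta)\ge8\delta_\MS^2/(N\delta^2)\ge1$.
By Theorem \ref{thm:abs}, the solution is stable for
\begin{equation}\label{betterM}
|t|\le\frac{\tT_\MS}{\delta^2}\Big(\frac{8\delta_\MS^2}{N\delta^2}\Big)^N .
\end{equation}
For $N=(p-1)/\tau_\MS$, \eqref{smallM} implies \eqref{hypM}, and
\eqref{betterM} contains \eqref{timeM}. \qed

\section{Proof of Theorems \ref{thm:opt} and \ref{thm:gev}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
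$\SO$) The condition $\delta\le\bar\delta_\SO$ gives $\tk_\SO\le\sqrt y$ and
$y/\ln y\ge\sqrt y\ge44\tau_\SO$. Hence $1<p\le y/(5\ln y)$ and
$3p\ln(\tk_\SO p)\le y$. As $\delta_\SO\le\sqrt R/20$, this is the condition on
$\delta$ in \eqref{smallS}. The time \eqref{timeS} is $\tT_\SO\delta^{-2}$ times
the exponential of
\[
\frac{2(p-1)}{\tau_\SO}\,y-5p\ln(\tK_\SO p)
\ge\frac{y^2}{3\tau_\SO\ln y}-2y-\frac53y\ge\frac{y^2}{4\tau_\SO\ln y}.
\]

$\MS$) Let $x:=\delta_\MS^2/\delta^2\ge1$ and $N:=[x]$. Then \eqref{hypM} holds,
and in \eqref{betterM} we have $(8x/N)^N\ge e^{2N}\ge e^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gev}]
Let $v_j=\jap j^pe^{a|j|+s\jap j^\theta}$. We borrow a polynomial factor from
the Gevrey part of this weight. For $N\ge1$ set
\begin{gather*}
p_1:=1+6\kappa N,\qquad
J:=2+\Big(\frac{p_1}{s\theta(1-\theta)}\Big)^{1/\theta},\\
\phi(x):=ax+sx^\theta-p_1\ln\max\{1,x/J\}.
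\end{gather*}
The function $\phi$ is nondecreasing and $\phi(x)/x$ is nonincreasing. This is
clear for $x\le J$. For $x>J$ it follows from
\[
x\phi'(x)\ge s\theta J^\theta-p_1\ge0,\qquad
\phi(x)-x\phi'(x)\ge\frac{p_1}\theta\Big(\frac xJ\Big)^\theta
-p_1\ln\frac xJ\ge0 .
\]
So $\phi$ is subadditive, and Theorem \ref{thm:abs} applies with $g:=e^{s+\phi}$
and with $p+p_1$ in place of $p$. The corresponding weight is
\[
w_j=e^{s+a|j|+s|j|^\theta}\sz j^p\min\{\sz j,J\}^{p_1},
\]
and $v_j\le w_j\le Av_j$ with $A:=e^s2^pJ^{p_1}$. Moreover
\[
\tF\le e^s(2J)^{p_1}\sum_{d,k}R^d(1+|k|)^pe^{a|k|+s|k|^\theta}|f^{(d)}_k| .
\]
Since $a<\ta$, Cauchy--Schwarz bounds the last sum by a constant times
$|f|_{\ta,R}$. Hence there is $c\ge1$, depending only on the data in the
statement, such that for all $N\ge1$
\[
\max\Big\{\frac{11A}{\sqrt R},\ \frac{CNA^4\tF}{\gamma R}\Big\}
\le e^{cN\ln(2N)} .
\]
Let $y:=\ln(1/\delta)$ and $N:=[y/(c\ln y)]$. For small $\delta$ we have $N\ge1$
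and $2N\le y$, so the right hand side is at most $1/\delta$. Then \eqref{small}
holds, with $\eta\le CN\eta/\gamma\le\delta$. The time \eqref{time} is thus at
least $\delta^{-N-1}\ge\exp\big(y^2/(c\ln y)\big)$.
\end{proof}

\appendix

\section{Constants}\label{app:const}

Recall that $\kappa=2+q$, $C=e^{30\kappa}$ and $K=28(4\cdot13^6)^\kappa$. The
inequality $C\ge240\cdot10^6K$ follows from $4\cdot13^6<e^{17}$,
$28\cdot240\cdot10^6<e^{23}$ and $\kappa\ge2$.

In the case $\SO$, with $b=\min\{\ta,1\}$,
\begin{gather*}
\tau_\SO:=\frac{15}2\kappa,\qquad \tk_\SO=\tK_\SO:=\frac{64}b,\qquad
\delta_\SO^2=\tT_\SO:=\frac{\gamma bR}{2C(1+|f|_{\ta,R})},\\
\bar\delta_\SO:=\delta_\SO\exp\big(-\max\{\tk_\SO^2,(44\tau_\SO)^2\}\big).
\end{gather*}

In the case $\MS$,
\[
\tau_\MS:=\Big(15+\frac3{\ln2}\Big)\kappa,\qquad
\bar\delta_\MS:=\min\Big\{\delta_\MS,\frac{\sqrt R}{4\sqrt{10}}\Big\},
\]
where $\delta_\MS,\tT_\MS$ are any positive numbers with
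\[
\delta_\MS^2\le\frac{\gamma R}{8C|f|_R},\qquad \tT_\MS\le\frac R{|f|_R}.
\]
Since $4^6e^{27}>e^{30}$, this includes the values of \cite{BMP18}, namely
\[
\delta_\MS^2=\frac{\gamma R}{5\cdot2^{17}e\,6^{\tau_\MS}(4^6e^{27})^\kappa|f|_R},
\qquad \tT_\MS=\frac R{5\cdot2^9|f|_R}.
\]

\section{Removing the truncation}\label{app:limit}

For $|t|\le T$ the truncated solutions $u^\Lambda$ lie in
$\mathcal B:=\{|u|_w\le2A\delta\}$. Since $\sum_jw_j^{-2}\le4$, the set
$\mathcal B$ is compact in $\ell^1$ and is contained in the ball
$|u|_{\ell^1}\le\sqrt R/2$. On this ball $\mathcal N(u):=f(x,|u|^2)u$ is
Lipschitz in $\ell^1$, with constant at most
$\sum_d(2d+1)\tF_d(R/4)^d\le\tF$.

The truncated nonlinearities converge to $\mathcal N$ uniformly on
$\mathcal B$. Indeed the series in $d$ converges uniformly, and the Fourier
projections tend to the identity uniformly on the compact set
$\mathcal N(\mathcal B)$. The linear flow is an isometry of $\ell^1$. By
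Duhamel's formula and Gronwall's lemma, $(u^\Lambda)$ is therefore a Cauchy
sequence in $C([-T,T];\ell^1)$. Its limit solves \eqref{NLS} with datum $u(0)$,
and it is the only such solution, again by Gronwall's lemma. Fatou's lemma
gives $|u(t)|_v\le2\delta$ for $|t|\le T$. \qed

\end{document}
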